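\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lie}{\mathfrak g}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sha}{\mathrm{Sha}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title{Reductive Torsors over Semi-Global Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A semi-global field is the function field of a curve over a complete discretely valued field. A torsor over such a field can be trivial over every completion without being trivial, and the Tate--Shafarevich set measures this failure.

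We compute this set for every reductive group with good reduction, with no hypothesis on the characteristic, the residue field or the genus of the components of the closed fibre. It is an explicit quotient of the product of the groups of $R$-equivalence classes at the nodes. The computation rests on a lifting theorem which holds over any henselian local ring: on a proper scheme whose closed fibre has dimension at most one, a reductive torsor is semilocally trivial as soon as its restriction to the reduced closed fibre is.
\end{abstract}

\section*{A brief introduction to local-global principles for torsors}

Let $F$ be the function field of a curve over a complete discretely valued field and let $G$ be a linear algebraic group over $F$. Many questions about quadratic forms and simple algebras over $F$ ask whether some $G$-torsor has a rational point. They are easier over the completions $F_v$ at the discrete valuations of $F$. What is lost by passing to the completions is the pointed set
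\[ \Sha(F,G)=\ker\Bigl(H^1(F,G)\to \prod_v H^1(F_v,G)\Bigr). \]

The field $F$ has regular two-dimensional models $X$, whose closed fibres are curves over the residue field. Harbater, Hartmann and Krashen \cite{HHK09,HHK15} used patching on these models to prove local-global principles for groups that are rational varieties. Colliot-Th\'el\`ene, Parimala and Suresh related patching to discrete valuations \cite{CPS12}, and later found a torus for which $\Sha(F,G)$ is not trivial \cite{CPS16}.

For groups that are not rational, the obstruction involves Manin's $R$-equivalence, which identifies points joined by a rational curve. The six authors above studied tori in \cite{six20} and reductive groups defined over the base ring in \cite{six22}. For the latter groups they bounded $\Sha(F,G)$ from below by means of $R$-equivalence classes on the closed fibre. Under further hypotheses they computed it, for instance for certain configurations of projective lines. Gille and Parimala \cite{GP} related the patching obstruction to $R$-equivalence over the fields used in patching.

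To bound $\Sha(F,G)$ from above in terms of the closed fibre, one has to lift rational sections of torsors from the closed fibre to $X$. Hensel's lemma gives a formal lift, but its poles may grow at each order. This problem makes sense for a curve over any henselian local ring, and for split groups over a strictly henselian base it goes back to Drinfeld and Simpson \cite{DS}. Gille, Parimala and Suresh \cite{GPS} treated, under technical assumptions, torsors that are trivial on the whole closed fibre. The closest result to ours is due to Bruneaux and Scavia \cite{BS}, who use comb smoothing to lift Zariski local triviality on relative curves. They need additional hypotheses, among them that the radical of $G$ is isotrivial. In their more general statement, the conclusion holds only after finite \'etale extensions of coprime degrees.

\section*{Content of this article}

Is $\Sha(F,G)$ determined by the closed fibre, and can it be computed there? We show that the answer is yes whenever $G$ has good reduction, that is, whenever $G$ extends to a reductive group scheme over a proper model of $F$. Take a regular model whose reduced closed fibre has regular components $\Gamma_i$ crossing transversally at nodes $P$, and let $D_i$ be the semilocal ring of $\Gamma_i$ at its nodes. Then (Theorem \ref{sha})
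\[ \Sha(F,G)\;\cong\;\Bigl(\prod_P G(k(P))/R\Bigr)\Big/\prod_i G(D_i). \]
The group need not come from the base ring, and the residue field is arbitrary. The same formula holds for the fraction field of a two-dimensional excellent henselian local domain. Groups with bad reduction are not treated here.

The main step is to solve the lifting problem for all reductive group schemes over all henselian local rings (Theorem \ref{lift}). We do not assume that $X$ is flat or that its closed fibre is reduced. This generality is needed for the formula, since its proof applies the lifting theorem to a blow-up of $X$.

The idea is to let the poles of a section move. We choose a few points of the closed fibre at which $G$ splits, and we look for transition functions in the big cell whose \emph{coordinates} have poles of bounded order at these points. A torus coordinate $1+a/h^N$ then produces a new pole along $h^N+a=0$, which meets the closed fibre in the same point as $h=0$. No compactification of $G$ and no isogeny is used, and this is why no hypothesis on $G$ or on the residue field appears.

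Several ingredients are known. Modifying a torsor at points where the group splits is a technique of \cite{DS,FP,GPS}. Successive approximation with bounded poles in rational coordinates comes from \cite{HHK09}. Lemma \ref{approx} is a version of Harder's argument \cite{Harder}. Proposition \ref{node} is a form of the specialisation of $R$-equivalence studied in \cite{Gille04,six22}, and we include a proof that works in every characteristic.

\section[Definition of R-equivalence and some group theory]{Definition of $R$-equivalence and some group theory}

Reductive group schemes have connected fibres, and torsors are right torsors. A torsor under a reductive group is smooth and affine over the base. If $E$ and $E'$ are $G$-torsors, then $\Isom(E',E)$ is a torsor under the reductive group $\Aut(E')$. A statement on triviality for all reductive groups thus gives a statement on isomorphisms. We refer to this as \emph{twisting}.

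\begin{definition}
Let $G$ be a reductive group over a field $K$. We write $RG(K)$ for the set of values $\gamma(\infty)$ of the rational maps $\gamma:\bP^1_K\dashrightarrow G$ that are defined at $0$ and $\infty$ and satisfy $\gamma(0)=1$. This is a normal subgroup of $G(K)$, and $G(K)/R$ denotes the quotient. Two points of a $G$-torsor are \emph{$R$-equivalent} if they differ by an element of $RG(K)$.
\end{definition}

So two points are $R$-equivalent exactly when they are the values at $0$ and $\infty$ of a rational map from $\bP^1_K$ to the torsor. This depends only on the underlying variety.

We use two classical theorems. In both, $\OO$ is a complete discrete valuation ring with uniformiser $\pi$ and fraction field $K$, and $G$ is reductive over $\OO$.

\begin{theorem}[Nisnevich, Guo \cite{Guo}]\label{guo}
A $G$-torsor over $\OO$ which has a $K$-point is trivial.
\end{theorem}

\begin{theorem}[Cartan decomposition \cite{BT}]\label{cartan}
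Every coset $gG(\OO)$ in $G(K)$ contains $\lambda(\pi)$ for some homomorphism $\lambda:\Gm\to G$ over $\OO$.
\end{theorem}

The usual form $g=u\lambda(\pi)u'$ with $u,u'\in G(\OO)$ gives this one after conjugating $\lambda$ by $u$.

A torus over a field is \emph{quasi-trivial} if it is a product of Weil restrictions of $\Gm$ along finite separable extensions. Such a torus is open in an affine space. We call $g\in G(K)$ \emph{induced} if $g=f(q)$ for a quasi-trivial torus $Q$, a homomorphism $f:Q\to G$ and a point $q\in Q(K)$. For example, $\lambda(\pi)$ is induced.

\begin{lemma}\label{approx}
Let $G$ be reductive over a field $K$, and let $K_1,\dots,K_r$ be the completions of $K$ at inequivalent discrete valuations. Given induced elements $g_i\in G(K_i)$, there are induced elements of $G(K)$ arbitrarily close to all the $g_i$.
\end{lemma}

\begin{proof}
Write $g_i=f_i(q_i)$ and let $T_i$ be a maximal torus of $G_{K_i}$ containing the image of $f_i$. The variety $\mathcal T$ of maximal tori of $G$ is smooth and $K$-rational \cite[XIV, 6.1]{SGA3}, so $\mathcal T(K)$ is dense in $\prod_i\mathcal T(K_i)$. The orbit map $G_{K_i}\to\mathcal T_{K_i}$ of $T_i$ is smooth, hence open on $K_i$-points. After conjugating each $f_i$ by an element close to $1$, we can therefore assume that all the $f_i$ land in one maximal $K$-torus $T$.

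Let $M$ be the cocharacter lattice of $T$ and $\Delta$ the Galois group of a finite splitting field. The map
\[ \bigoplus_{H\subseteq\Delta}\mathbb Z[\Delta/H]\otimes M^H\longrightarrow M \]
is surjective on $H$-invariants for every subgroup $H$. It defines a homomorphism $f:Q\to T$ with $Q$ quasi-trivial. The map $f_i$ corresponds to a map from a permutation lattice to $M$, and such a map is given by invariant elements of $M$. So $f_i$ factors through $f$. We conclude because $Q(K)$ is dense in $\prod_iQ(K_i)$.
\end{proof}

\begin{lemma}\label{dedekind}
Let $D$ be a semilocal Dedekind domain with fraction field $K$, let $E$ be a torsor under a reductive $D$-group $G$, and let $s\in E(K)$. There is an induced $\rho\in G(K)$ with $s\rho\in E(D)$. At the maximal ideals where $s$ is already defined, $\rho$ can be taken arbitrarily close to $1$.
\end{lemma}

\begin{proof}
By Theorems \ref{guo} and \ref{cartan}, over each completion of $D$ there is a $\lambda$ such that $s\lambda(\pi)$ is integral. Where $s$ is defined we take $\lambda$ trivial. Integrality is an open condition, so Lemma \ref{approx} applies.
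\end{proof}

\begin{lemma}\label{lifthom}
Let $\OO$ be a complete noetherian local ring, $G$ a reductive group and $Q$ a torus over $\OO$. A homomorphism $Q\to G$ defined over a nonzero quotient of $\OO$ lifts to $\OO$. If $\OO$ is a discrete valuation ring, every induced element over the residue field lifts to an element of $G(\OO)$ which is induced over the fraction field.
\end{lemma}

\begin{proof}
The functor $\Hom(Q,G)$ is represented by a smooth scheme \cite[XI, 4.2]{SGA3}, which gives the first claim. For the second, lift the separable extensions defining the quasi-trivial torus to finite \'etale $\OO$-algebras. Then lift the homomorphism and the point.
\end{proof}

\section{Torsors on curves over a field}

Let $\Gamma$ be a reduced proper scheme of dimension at most $1$ over a field $k$, and let $G$ be a reductive group over $\Gamma$. We call an open subset of $\Gamma$ \emph{big} if it is dense and contains all the non-regular points.

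\begin{lemma}\label{move}
If a $G$-torsor is trivial on some big open subset, then every finite set $\Sigma\subseteq\Gamma$ lies in a big open subset on which it is trivial.
\end{lemma}

\begin{proof}
We can discard the isolated points of $\Gamma$, and assume that $\Sigma$ consists of closed points and contains the non-regular ones. Let $s$ be a section on a big open subset. On each component of the normalisation of $\Gamma$, apply Lemma \ref{dedekind} to the semilocal ring at the points above $\Sigma$. We can require $\rho$ to be congruent to $1$ modulo the conductor above the non-regular points. Then $\rho$ is a section of $G$ at these points of $\Gamma$ itself. So $s\rho$ is defined at the generic points and at all points of $\Sigma$.
\end{proof}

The next lemma is standard, and we recall its proof in Appendix 1.

\begin{lemma}\label{splitpoints}
Every one-dimensional irreducible component of $\Gamma$ contains infinitely many closed points $x$ such that $G$ is split over $k(x)$.
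\end{lemma}

\section{Application of formal gluing}\label{gluing}

In this section and the next, $(A,\mm)$ is a complete noetherian local ring, $X$ is a proper $A$-scheme and $G$ is a reductive group over $X$. We put $X_n=X\otimes_AA/\mm^{n+1}$ and $\Gamma=(X_0)_{\mathrm{red}}$, and we assume $\dim\Gamma\le1$. Working on each connected component, we can assume that $G$ has constant relative dimension $d$.

Let $x\in\Gamma$ be a closed point and $\hO_x$ the completed local ring of $X$ at $x$. A \emph{parameter} at $x$ is a non-unit $h\in\hO_x$ such that $\hO_x/(\mm,h)$ has finite length. Then $\hO_x/h$ is finite over $A$, since $A$ is complete. The morphism $\Spec(\hO_x/h)\to X$ is therefore finite, and it is a closed immersion by Nakayama's lemma. Its image $Z_x$ meets $\Gamma$ only in $x$. The ring of $Z_x$ is already complete, so the flat morphism $\Spec\hO_x\to X$ is an isomorphism over $Z_x$.

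We use formal gluing in the following form \cite{MB}. Let $Z$ be a closed subscheme of a noetherian scheme $X$, and let $X'\to X$ be a flat affine morphism which is an isomorphism over $Z$. Then a $G$-torsor on $X$ is the same as a torsor on $X\setminus Z$, a torsor on $X'$, and an isomorphism of their pullbacks to $X'\setminus Z$.

Now let $S$ be a finite set of closed points, with parameters $h_x$ and elements $g_x\in G(\hO_x[1/h_x])$. Gluing gives a torsor $E(g)$ on $X$, with a section $s$ outside $\bigcup_xZ_x$ and sections $t_x$ over the $\hO_x$ such that $t_x=sg_x$. In particular, \emph{$E(g)$ is trivial on an open subset of $X$ containing $\Gamma\setminus S$}. The construction commutes with restriction to closed subschemes of $X$.

\begin{lemma}\label{fromGamma}
Let $E$ be a $G$-torsor on $\Gamma$ which is trivial on a big open subset $V$. There is a torsor $E'$ on $X$ with $E'|_\Gamma\cong E$ which is trivial on an open subset of $X$ containing $V$.
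\end{lemma}

\begin{proof}
Fix a section $s$ of $E$ on $V$. For $x\in\Gamma\setminus V$, the completed local ring of $\Gamma$ is a discrete valuation ring and a quotient of $\hO_x$. By Theorems \ref{guo} and \ref{cartan}, $E$ has a section of the form $s\lambda_x(\pi_x)$ over this ring. Lift $\lambda_x$ to $\hO_x$ by Lemma \ref{lifthom}, and lift $\pi_x$ to an element $h_x$, which is a parameter. Take $E'=E(g)$ with $g_x=\lambda_x(h_x)$.
\end{proof}

We need a second supply of transition functions. Suppose that $G$ is split over $k(x)$. Then it is split over $\hO_x$ \cite[XXIV, 1.21]{SGA3}. Use root coordinates on the big cell, and write the torus coordinates as $1+b_i$. This gives an open immersion over $\hO_x$
\[ \varphi_x:\Bigl\{b\in\mathbb A^d \Bigm| \prod_{i=1}^d(1+b_i)\text{ is invertible}\Bigr\}\longrightarrow G,\qquad \varphi_x(0)=1 . \]
Let $h$ be a parameter, let $N\ge1$, and let $a\in\hO_x^{\,d}$ have entries that are nilpotent modulo $\mm$. Then $h'=h\prod_i(h^N+a_i)$ is again a parameter, and
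\begin{equation}\label{cell}
\varphi_x(a/h^N)\in G(\hO_x[1/h']).
\end{equation}
Modulo any power of $\mm$, inverting $h'$ is the same as inverting $h$.

\section{Torsors that are trivial on the closed fibre}

Fix a finite set $\Sigma\subseteq\Gamma$. By Lemma \ref{splitpoints}, we can choose a finite set $S$ of closed points at which $G$ is split, which avoids $\Sigma$ and meets every one-dimensional component of $\Gamma$. The schemes $U_n=X_n\setminus S$ are then affine. Choose a parameter $h_x$ at each $x\in S$, and put
\[ B=\prod_{x\in S}\hO_x,\qquad h=(h_x),\qquad \varphi=(\varphi_x),\qquad B_n=B/\mm^{n+1}B . \]

\begin{proposition}\label{key}
A $G$-torsor $E$ on $X$ which is trivial on $X_0$ is trivial on a neighbourhood of $\Sigma$.
\end{proposition}

\begin{proof}
Let $\lie$ be the Lie algebra of $G$. Since $U_0$ is affine, the long exact sequence of cohomology with support in $S$ gives
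\[ H^1(X_0,\lie)=\lie(B_0[1/h])\big/\bigl(\lie(U_0)+\lie(B_0)\bigr). \]
This vector space has finite dimension. So there is an $N\ge1$ with
\begin{equation}\label{bound}
\lie(B_0[1/h])=\lie(U_0)+h^{-N}\lie(B_0).
\end{equation}
The same $N$ will serve at every order.

Choose a section of $E$ on $X_0$. Let $s_0$ be its restriction to $U_0$, and lift its restriction to $B_0$ to a point $t\in E(B)$. Put $a_0=0$. We construct $s_n\in E(U_n)$ and $a_n\in(\mm B)^d$ such that
\begin{equation}\label{induction}
t=s_n\,\varphi(a_n/h^N)\quad\text{over }B_n[1/h],
\end{equation}
where $s_{n+1}$ extends $s_n$ and $a_{n+1}\equiv a_n$ modulo $\mm^{n+1}$.

Assume $s_n$ and $a_n$ are given. As $E$ is smooth and $U_{n+1}$ is affine, $s_n$ extends to some $s'\in E(U_{n+1})$. Over $B_{n+1}[1/h]$ we have $t=s'\varphi(a_n/h^N)e$, with
\[ e\in\ker\bigl(G(B_{n+1}[1/h])\to G(B_n[1/h])\bigr)=\mm^{n+1}\lie(B_{n+1}[1/h]). \]
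Write $e=\sum_jm_je_j$ with $m_j\in\mm^{n+1}$. The product $m_je_j$ depends only on $e_j$ modulo $\mm$. The differential $d\varphi$ of $\varphi$ at $0$ is an isomorphism $B^d\to\lie(B)$. Applying \eqref{bound} to each $e_j$, we therefore get
\[ e=\xi+h^{-N}d\varphi(c),\qquad \xi\in\mm^{n+1}\lie(U_{n+1}),\quad c\in(\mm^{n+1}B)^d . \]
The kernel above is killed by $\mm$, and $a_n\equiv0$ modulo $\mm$. Hence, over $B_{n+1}[1/h]$, the kernel commutes with $\varphi(a_n/h^N)$, and replacing $a_n$ by $a_n+c$ multiplies $\varphi(a_n/h^N)$ by the element $h^{-N}d\varphi(c)$ of the kernel. So $s_{n+1}=s'\xi$ and $a_{n+1}=a_n+c$ satisfy \eqref{induction}.

The ring $B$ is $\mm$-adically complete, so the $a_n$ converge to some $a\in(\mm B)^d$. By \eqref{cell} we can form the torsor $E'=E(\varphi(a/h^N))$ on $X$. The equations \eqref{induction} give compatible isomorphisms $E'|_{X_n}\cong E|_{X_n}$, that is, a formal section of the affine $X$-scheme $\Isom(E',E)$. A formal morphism from a proper $A$-scheme to a separated $A$-scheme of finite type comes from a unique algebraic one \cite[5.4.1]{EGA3}. Thus $E\cong E'$, and $E'$ is trivial near $\Sigma$.
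\end{proof}

It is enough to have triviality on the reduced fibre.

\begin{corollary}\label{reduced}
A $G$-torsor $E$ on $X$ which is trivial on $\Gamma$ is trivial on a neighbourhood of $\Sigma$.
\end{corollary}

\begin{proof}
A section on $\Gamma$ lifts to sections $s\in E(U_0)$ and $t\in E(B_0)$. Write $t=sg$ with $g\in G(B_0[1/h])$. Then $g\equiv1$ modulo a nilpotent ideal, so $g=\varphi(b)$ for a vector $b$ with nilpotent entries. For $N$ large, $b$ is the image of $a/h^N$, where $a\in B^d$ has entries that are nilpotent modulo $\mm$. The torsor $E'=E(\varphi(a/h^N))$ is trivial near $\Sigma$ and isomorphic to $E$ on $X_0$. By Proposition \ref{key} and twisting, $E$ is isomorphic to $E'$ near $\Sigma$.
\end{proof}

\section{Local triviality over a henselian base}

We say that a torsor is \emph{semilocally trivial} if every finite set of points has a Zariski open neighbourhood on which it is trivial.

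\begin{theorem}\label{lift}
Let $A$ be a henselian local ring and $X$ a proper $A$-scheme of finite presentation whose reduced closed fibre $\Gamma$ has dimension at most $1$. For a torsor $E$ under a reductive $X$-group $G$, the following are equivalent.
\begin{enumerate}
\item[(i)] $E$ is semilocally trivial on $X$.
\item[(ii)] $E|_\Gamma$ is semilocally trivial.
\item[(iii)] $E|_\Gamma$ is trivial on a big open subset of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The generic and non-regular points of $\Gamma$ form a finite set, so (i) implies (ii) and (ii) implies (iii).

Assume (iii). Every point of $X$ specialises to a point of $\Gamma$, so it suffices to trivialise $E$ near a finite set $\Sigma\subseteq\Gamma$. By Lemma \ref{move}, $E|_\Gamma$ is trivial on a big open subset $V\supseteq\Sigma$. We show in Appendix 2 that we can then assume $A$ to be noetherian and complete. Lemma \ref{fromGamma} gives a torsor $E'$ which is trivial near $\Sigma$ and isomorphic to $E$ on $\Gamma$. By Corollary \ref{reduced} and twisting, $E$ and $E'$ are isomorphic near $\Sigma$.
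\end{proof}

On a regular curve every dense open subset is big. This gives the lifting statement for smooth curves with no restriction on the group or the residue field.

\begin{corollary}
Let $C$ be a smooth proper curve over a henselian local ring and $G$ a reductive $C$-group. Two $G$-torsors that are isomorphic at the generic points of the closed fibre are Zariski locally isomorphic on $C$.
\end{corollary}

Over an arbitrary base, we can apply this to a henselisation and spread out. So a torsor which is generically trivial on one fibre of a smooth proper curve is Zariski locally trivial over a Nisnevich neighbourhood of the corresponding point of the base.

We will also need to lift the torsors themselves, which is well known to be possible.

\begin{lemma}\label{extend}
In the situation of Theorem \ref{lift}, assume that $A$ is excellent, and let $H$ be a smooth affine $X$-group. Every $H$-torsor on $\Gamma$ extends to $X$.
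\end{lemma}

\begin{proof}
The obstruction to extending a torsor across a square-zero thickening lies in the $H^2$ of a coherent sheaf, which vanishes in dimension $1$. So the torsor extends compatibly to all the $X_n$. Grothendieck's existence theorem and Tannaka duality \cite[Theorem 1.1]{HR} show that such a compatible system comes from a torsor over $X_{\widehat A}$. This torsor is defined over a finitely generated $A$-subalgebra $A'$ of $\widehat A$. By the approximation theorem \cite{Popescu}, there is an $A$-algebra map $A'\to A$ which agrees with the inclusion modulo $\mm$. We pull the torsor back along this map.
\end{proof}

\section{The Tate--Shafarevich set}\label{secsha}

Let $A$ be an excellent henselian local ring with residue field $k$. Let $X$ be an integral regular scheme of dimension $2$, proper over $A$, with function field $F$, and let $G$ be a reductive $X$-group. We assume that the reduced closed fibre $\Gamma$ is a divisor with strict normal crossings, whose components $\Gamma_i$ are regular curves. We define $\Sha(F,G)$ using all discrete valuations of $F$ that have a centre on $X$.

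There are two main examples: $A$ is a discrete valuation ring and $X$ is a flat curve, or $A$ is a two-dimensional domain and $X\to\Spec A$ is birational. In both, every proper model is dominated by one as above \cite{Lipman}.

Let us call a $G$-torsor on $X$ \emph{admissible} if it is trivial over the residue field of each generic point of $\Gamma$.

\begin{lemma}\label{admissible}
The set $\Sha(F,G)$ consists of the generic fibres of the admissible torsors.
\end{lemma}

\begin{proof}
Let $E$ be admissible. By Lemma \ref{dedekind} on the $\Gamma_i$, it has a point over the residue field of every closed point of $X$. An integral curve in $X$ which is not contained in $\Gamma$ is finite over $A$, hence henselian local, so $E$ has a section on it. Thus $E$ has a point over $k(x)$ for every non-generic $x\in X$. By Hensel's lemma, $E$ has a point over every $F_v$.

Conversely, take a class in $\Sha(F,G)$. By formal gluing it extends over the local ring of each point of codimension $1$. On a regular integral scheme of dimension $2$, such a class is the generic fibre of a torsor $E$ on the whole scheme \cite[Th\'eor\`eme 6.13]{CTS}. Theorem \ref{guo}, applied at the generic points of $\Gamma$, shows that $E$ is admissible.
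\end{proof}

The proof shows that the valuations given by the points of codimension $1$ of $X$ already define the same set.

We next compare the two limits of a rational map at a node. The proof is in Appendix 3.

\begin{proposition}\label{node}
Let $\OO$ be a complete regular local ring with regular parameters $x,y$, residue field $\kappa$ and fraction field $K$, and let $G$ be reductive over $\OO$. Let $\gamma\in G(K)$ be defined at the generic points of the curves $x=0$ and $y=0$. Assume that its restrictions to these curves extend to the closed point, with values $\gamma_x,\gamma_y\in G(\kappa)$. Then $\gamma_x$ and $\gamma_y$ are $R$-equivalent.
\end{proposition}

Each node $P$ of $\Gamma$ lies on two components, which we order and denote by $\Gamma_{i(P)}$ and $\Gamma_{j(P)}$. Let $D_i$ be the semilocal ring of $\Gamma_i$ at the nodes lying on it, or its function field if there are none.

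\begin{proposition}\label{criterion}
An admissible torsor $E$ is trivial over $F$ if and only if there are sections $s_i\in E(D_i)$ such that $s_{i(P)}(P)$ and $s_{j(P)}(P)$ are $R$-equivalent for every node $P$.
\end{proposition}

\begin{proof}
Suppose that the $s_i$ exist. Let $X'\to X$ be the blow-up of all the nodes, with reduced closed fibre $\Gamma'$. The exceptional curve over $P$ is $\bP^1_{k(P)}$. We choose its coordinate so that it meets the strict transforms of $\Gamma_{i(P)}$ and $\Gamma_{j(P)}$ at $0$ and $\infty$. On this curve $E$ is constant, and by assumption it has a rational section with values $s_{i(P)}(P)$ at $0$ and $s_{j(P)}(P)$ at $\infty$. The crossings of $\Gamma'$ are transversal, so these sections and the $s_i$ glue to a section on a big open subset of $\Gamma'$. By Theorem \ref{lift} for $X'$, the torsor $E$ is trivial over $F$.

Suppose now that $E(F)$ is not empty. Let $\eta_i$ be the generic point of $\Gamma_i$. By Lemma \ref{dedekind}, there is an $s\in E(F)$ which is defined at all the $\eta_i$. Write $s_i\in E(k(\eta_i))$ for its restrictions. By the same lemma, there are induced elements $\rho_i\in G(k(\eta_i))$ with $s_i\rho_i\in E(D_i)$. We lift $\rho_i$ to the completed local ring of $X$ at $\eta_i$ by Lemma \ref{lifthom}, and approximate these lifts by Lemma \ref{approx}. This gives a $\rho\in G(F)$ which is defined at each $\eta_i$ with value $\rho_i$. After replacing $s$ by $s\rho$, we have $s_i\in E(D_i)$ for all $i$.

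Let $P$ be a node. The torsor $E$ has a $k(P)$-point, hence a section $t$ over $\hO_P$. Write $s=t\gamma$. Proposition \ref{node} applies to $\gamma$ and shows that $s_{i(P)}(P)$ and $s_{j(P)}(P)$ are $R$-equivalent.
\end{proof}

The group $\prod_iG(D_i)$ acts on the right on $\prod_PG(k(P))/R$ by
\[ (g\cdot\gamma)_P=\gamma_{i(P)}(P)^{-1}\,g_P\,\gamma_{j(P)}(P). \]
Let $\mathcal D(\Gamma,G)$ be the set of orbits, pointed by the orbit of $1$. An admissible torsor $E$ has sections $s_i\in E(D_i)$ by Lemma \ref{dedekind}. The equations
\[ s_{j(P)}(P)=s_{i(P)}(P)\,g_P \]
define a class $c(E)\in\mathcal D(\Gamma,G)$ which does not depend on the $s_i$.

\begin{theorem}\label{sha}
There is a bijection of pointed sets
\[ \Sha(F,G)\longrightarrow\mathcal D(\Gamma,G) \]
which sends the generic fibre of an admissible torsor $E$ to $c(E)$.
\end{theorem}

\begin{proof}
Let $E$ and $E'$ be admissible. Fix sections $s_i'$ of $E'$, with elements $g_P'$. A family of isomorphisms $f_i:E'\to E$ over the $D_i$ is the same as a family of sections $s_i=f_i(s_i')$ of $E$, with elements $g_P$. Identify the fibre of $\Isom(E',E)$ at $P$ with $G_{k(P)}$ by means of $s'_{i(P)}(P)$ and $s_{i(P)}(P)$. Then $f_{i(P)}(P)$ corresponds to $1$, and $f_{j(P)}(P)$ corresponds to $g_P(g'_P)^{-1}$.

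So $c(E)=c(E')$ if and only if the $f_i$ can be chosen with $R$-equivalent values at every node. The torsor $\Isom(E',E)$ is admissible, so by Proposition \ref{criterion} this holds if and only if $E_F\cong E'_F$. With Lemma \ref{admissible}, this shows that the map is well defined and injective.

Finally, let elements $g_P\in G(k(P))$ be given. Glue the trivial torsors on the $\Gamma_i$ at the nodes by means of the $g_P$. This gives a torsor on $\Gamma$ \cite[Th\'eor\`eme 2.2]{Ferrand}, which extends to $X$ by Lemma \ref{extend}. The extension is admissible and has the prescribed class.
\end{proof}

In particular, $\Sha(F,G)$ depends only on the curve $\Gamma$ and the group $G|_\Gamma$. For example, it is the same for a lift in equal characteristic and a lift in mixed characteristic. The following cases can be read off directly. The last two extend computations of \cite{six22} to every characteristic.

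\begin{corollary}
\begin{enumerate}
\item[(i)] If $\Gamma$ is regular, or more generally if $G(k(P))/R$ is trivial at each node, then $\Sha(F,G)$ is trivial.
\item[(ii)] If $k$ is a number field, then $\Sha(F,G)$ is finite.
\item[(iii)] Assume that $G$ comes from $A$ and that all nodes are $k$-rational. If the dual graph $\Lambda$ of $\Gamma$ is a tree, then $\Sha(F,G)$ is trivial.
\item[(iv)] Assume that $G$ comes from $A$, that all nodes are $k$-rational and that each $\Gamma_i$ is $\bP^1_k$. Then $\Sha(F,G)$ is the set of conjugacy classes of homomorphisms $\pi_1(\Lambda)\to G(k)/R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) is immediate. Item (ii) follows because a reductive group over a number field has finitely many $R$-equivalence classes \cite{Gille97}.

For (iii) and (iv), note that $\Lambda$ is connected, since $X$ is connected and $A$ is henselian. The orbits of the subgroup $\prod_iG(k)$ of constant sections form the set $\Hom(\pi_1(\Lambda),G(k)/R)$ modulo conjugation. This gives (iii). In (iv), all values of an element of $G(D_i)$ at the nodes are $R$-equivalent, so the whole group has the same orbits as this subgroup.
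\end{proof}

\section{Application to flag varieties}

We keep the notation of Section \ref{secsha}. For flag varieties, the nodes give no obstruction.

\begin{corollary}
Let $Y\to X$ be the scheme of parabolic subgroups of $G$ of a given type. If $Y$ has a point over the completion of $F$ at each generic point of $\Gamma$, then $Y$ has an $F$-point.
\end{corollary}

\begin{proof}
As $Y$ is proper over $X$ and the $\Gamma_i$ are regular, $Y$ has a section on each $\Gamma_i$. At a node $P$ we get two parabolic subgroups $Q,Q'$ of the same type, which are conjugate under $G(k(P))$. Let $U$ and $U^-$ be the unipotent radicals of $Q$ and of an opposite parabolic subgroup. We have $G(k(P))=U(k(P))\,U^-(k(P))\,Q(k(P))$ by \cite[XXVI, 5.2]{SGA3}. Since $U$ and $U^-$ are affine spaces, $Q'$ is conjugate to $Q$ by an element of $RG(k(P))$. So the two points are joined by a morphism $\bP^1_{k(P)}\to Y_{k(P)}$. After blowing up the nodes, we can therefore assume that $Y$ has a section on all of $\Gamma$.

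Let $G_0$ be the quasi-split inner form of the adjoint group of $G$ \cite[XXIV, 3.11]{SGA3}. Then $Y=E/Q_0$ for a $G_0$-torsor $E$ and a parabolic subgroup $Q_0\subseteq G_0$. The section gives a reduction of $E|_\Gamma$ to $Q_0$. By Lemma \ref{extend}, this reduction extends to a $Q_0$-torsor on $X$. The induced $G_0$-torsor $E'$ is isomorphic to $E$ on $\Gamma$, hence over $F$ by Theorem \ref{lift} and twisting. Since $E'/Q_0$ has a section, $Y$ has an $F$-point.
\end{proof}

\section*{Appendix 1: Points where the group splits}

We prove Lemma \ref{splitpoints}. Let $K$ be the function field of the component and $C$ its regular proper model. If $G$ is split over $K$, it is split on a dense open subset and we are done. Otherwise it splits over a separable extension $K[T]/(f)$, with $f$ monic and irreducible of degree at least $2$.

Let $W=\Spec B$ be a dense affine open subset of $C$. We take it small enough that it is also open in $\Gamma$, that $f\in B[T]$, and that $G$ splits over $B[T]/(f)$. As $W$ can be shrunk at will, it suffices to find one closed point $x\in W$ such that $f$ has a root in $k(x)$.

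Fix a closed point $z\in W$. Since $f(0)\ne0$, weak approximation gives, for any $n\ge1$, an element $a\in K$ with a pole of order $n$ at $z$ and with $\operatorname{ord}_yf(a)=\operatorname{ord}_yf(0)$ at the finitely many points $y\notin W$. The divisor of $f(a)$ has degree $0$. The contribution of the points outside $W$ does not depend on $n$, and that of $z$ is at most $-n$. For $n$ large, $f(a)$ therefore has a zero $x\in W$. As $f$ is monic, $a$ has no pole at $x$, and $a(x)$ is the required root. \qed

\section*{Appendix 2: Reduction to a complete base}

In the proof of Theorem \ref{lift} we are given a big open subset $V\subseteq\Gamma$ on which $E$ is trivial, and a finite set $\Sigma\subseteq V$. We must trivialise $E$ near $\Sigma$. We explain why the complete noetherian case suffices.

Write $A$ as a filtered colimit, along local maps, of henselisations $A_j$ of finitely generated $\mathbb Z$-algebras at prime ideals. The residue field of $A$ is the union of the residue fields of the $A_j$. For $j$ large, $X$, $G$ and $E$ come from a proper $A_j$-scheme $X_j$, a reductive group and a torsor. We can also assume that $\Gamma$, $V$ and the section on $V$ come from a closed subscheme $\Gamma_j$ of the closed fibre of $X_j$, an open subset $V_j$ and a section on it.

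The morphism $\Gamma\to\Gamma_j$ is faithfully flat. Hence $\Gamma_j$ is the reduced closed fibre of $X_j$, it has dimension at most $1$, and $V_j$ is dense. Regularity descends along flat local maps, so $V_j$ is big. It contains the image of $\Sigma$, and so we can replace $A$ by $A_j$.

The scheme $X_{\widehat A}$ has the same closed fibre as $X$. The complete case gives an open subset $U\subseteq X_{\widehat A}$ containing $\Sigma$, and a section of $E$ on $U$. Both are defined over a finitely generated $A$-subalgebra $A'\subseteq\widehat A$. By Artin's approximation theorem \cite{Artin}, there is an $A$-algebra map $A'\to A$ which agrees with the inclusion modulo $\mm$. Pulling back along it gives a section of $E$ on an open subset of $X$ with the same closed fibre as $U$. \qed

\section*{Appendix 3: Proof of Proposition \ref{node}}

Let $V_x$ be the ring of elements of $\OO_{(x)}$ whose residue lies in $\OO/x$. It is a valuation ring of $K$ with residue field $\kappa$. Define $V_y$ in the same way. The ring $V=V_x\cap V_y$ is a semilocal $\OO$-algebra. The hypothesis says that $\gamma\in G(V)$, and $\gamma_x,\gamma_y$ are its images under the two residue maps.

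\medskip

We first reduce to the anisotropic case. Lift a maximal split torus of $G_\kappa$ to a split torus $T\subseteq G$ by Lemma \ref{lifthom}. Let $L$ be its centraliser, and let $U,U^-$ be the unipotent radicals of two opposite parabolic subgroups with Levi subgroup $L$. Since $V$ is semilocal, \cite[XXVI, 5.2]{SGA3} gives
\[ G(V)=U(V)\,U^-(V)\,U(V)\,L(V). \]
The groups $U(\kappa)$ and $U^-(\kappa)$ lie in $RG(\kappa)$, so we can assume $\gamma\in L(V)$.

Put $H=L/T$. A point of $H$ over the semilocal ring of $\bP^1_\kappa$ at $\{0,\infty\}$ lifts to $L$, because $T$ is split. Moreover $T(\kappa)\subseteq RL(\kappa)$. Hence two points of $L(\kappa)$ with $R$-equivalent images in $H$ are $R$-equivalent, and we can replace $G$ by $H$. The group $H$ has no nontrivial cocharacter over $\kappa$, and therefore none over the rational function field $\kappa(t)$.

\medskip

Choose a nonzero $f\in\OO$ with $\gamma\in H(\OO[1/f])$. We blow up the closed point, and then repeatedly the nodes of the reduced total transform of $xy=0$. At each stage this transform is a chain
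\[ C_0,\ C_1,\ \dots,\ C_m,\ C_{m+1}. \]
Here $C_0$ and $C_{m+1}$ are the strict transforms of $x=0$ and $y=0$, the other curves are copies of $\bP^1_\kappa$, and consecutive curves meet in a $\kappa$-point.

Consider an irreducible component of $f=0$ other than $x=0$ and $y=0$, and let $w$ be the discrete valuation of its normalisation. Suppose that its strict transform passes through a node with coordinates $x',y'$. After the next blow-up it either misses the nodes, or passes through a node with coordinates $(x',y'/x')$ or $(x'/y',y')$. In the second case the positive integer $w(x')+w(y')$ decreases. So after finitely many steps, no such component passes through a node.

For $1\le r\le m$, the residue field at the generic point of $C_r$ is $\kappa(t)$. Every cocharacter of $H$ over the completed local ring at this point is thus trivial, and Theorem \ref{cartan} shows that $\gamma$ is defined there. By hypothesis it is also defined at the generic points of $C_0$ and $C_{m+1}$. So near each node, $\gamma$ is defined in codimension $1$. As $H$ is affine and the surface is regular, $\gamma$ is defined at the nodes.

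Its values at the first and last nodes are $\gamma_x$ and $\gamma_y$. Its restriction to $C_r$ shows that the values at two consecutive nodes are $R$-equivalent. \qed

\end{document}
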